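\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{open}[theorem]{Open Problem}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\est}{est}
\newcommand{\eps}{\varepsilon}

\title{An optimal well-separated pair decomposition for low density graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Low density graphs are a model for road networks that allows crossings, large detours, and edges of very different lengths. Gudmundsson and Wong showed that a $\lambda$-low-density graph has a $(1/\eps)$-well-separated pair decomposition with $O(n\lambda^2\eps^{-4}\log n)$ pairs, and asked whether linear size is possible.

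We show that $O(n\lambda\eps^{-2}\log(1/\eps))$ pairs suffice. More precisely, we determine the worst-case number of pairs up to a constant factor, for all $n$, all $\eps\le 1/2$, and all $\lambda$ above an absolute constant. We also give a $(1+\eps)$-approximate distance oracle with linear size, constant query time, and near-linear preprocessing time. The upper bounds extend to lanky graphs.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A graph drawn in the plane has low density if no disc meets many edges that are long compared with its radius. The class contains grids, combs and graphs with crossings, and the density of several city road networks has been measured to be small~\cite{chen}. It is therefore a natural setting in which to study shortest path problems on road networks.

A well-separated pair decomposition (WSPD) divides all pairs of points into groups of pairs with almost equal distances~\cite{ck}. It is the basis of many approximation algorithms and data structures, and its size governs their cost. Gudmundsson and Wong~\cite{gw} constructed the first WSPD for low density graphs, and used it to build an approximate distance oracle. For a $\lambda$-low-density graph, both structures have size $O(n\lambda^2\eps^{-4}\log n)$. They left the following question open.

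\begin{open}[\cite{gw}]
\label{open}
Do low density graphs have a WSPD and an approximate distance oracle of size $O(n)$, or is there a superlinear lower bound?
\end{open}

\subsection{Contributions}

We answer Open Problem~\ref{open} by showing that both structures can have linear size. For the WSPD, we also find the exact dependence on $\lambda$ and $\eps$. Define
\[
F(n,\lambda,\eps)=\min\Bigl\{n^2,\ \frac{n\lambda}{\eps^2}\log\Bigl(2+\min\Bigl\{\frac1\eps,\frac{n\eps^2}{\lambda}\Bigr\}\Bigr)\Bigr\}.
\]
We prove that every connected $\lambda$-low-density graph has a $(1/\eps)$-WSPD with $O(F(n,\lambda,\eps))$ pairs. We prove a matching lower bound for all $\lambda$ above an absolute constant. In particular, when $n\ge\lambda\eps^{-3}$, the worst-case size is $\Theta(n\lambda\eps^{-2}\log(1/\eps))$.

Our distance oracle has size $O(n\lambda\eps^{-2}\log(1/\eps))$ and constant query time. Its preprocessing time is near-linear in $n$, where the previous bound was $\tilde O(n^{3/2})$. The same method approximates the diameter and the radius in near-linear time. All our upper bounds also hold for lanky graphs. These results answer two further questions from~\cite{gw}. See Table~\ref{table} for a comparison.

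\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
& Gudmundsson and Wong~\cite{gw} & This paper\\ \hline\hline
WSPD size & $O(n\lambda^2\eps^{-4}\log n)$ & $\Theta(F(n,\lambda,\eps))$\\ \hline
WSPD construction & $O(n\lambda^2\eps^{-4}\log^2 n)$ expected & $\tilde O(n\lambda\eps^{-2})$ deterministic\\ \hline
Oracle size & $O(n\lambda^2\eps^{-4}\log n)$ & $O(n\lambda\eps^{-2}\log(1/\eps))$\\ \hline
Oracle preprocessing & $O(n^{3/2}\lambda^3\eps^{-4}\log n)$ expected & $\tilde O(n\lambda\eps^{-4})$ expected\\ \hline
\end{tabular}
\caption{Bounds for $\lambda$-low-density graphs. Both oracles have $O(1)$ query time. The notation $\tilde O$ hides factors polylogarithmic in $n/\eps$. In the second row, our hidden factor is larger than $\log^2 n$.}
\label{table}
\end{table}

\subsection{Previous work}

WSPDs of linear size are known for Euclidean spaces~\cite{ck}, doubling metrics~\cite{hm} and $c$-packed graphs~\cite{cpacked}. Low density graphs can have unbounded doubling dimension, so these results do not apply to them.

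The closest work concerns unit disc graphs. Gao and Zhang~\cite{gz} gave a WSPD of size $O(n\eps^{-4}\log n)$ for these graphs. Har-Peled, Raichel and Robson~\cite{hrr} improved this to $O(n\eps^{-2}\log n)$ by counting nearby pairs in a hierarchy of nets, and we use the same reduction. In November 2026, two papers removed the factor $\log n$. Gao~\cite{gao} used a planar spanner, padded decompositions and a potential function. De Berg, Gudmundsson and Wong~\cite{bgw} proved the tight bound $\Theta(n\eps^{-2}\log(1/\eps))$, and obtained a distance oracle of the same size. They charge pairs to pieces of shortest paths, called stubs, and show that a stub is charged at only $O(\log(1/\eps))$ scales. Our upper bound uses this principle, and our lower bound is a variant of their antenna construction.

Both of these proofs rely on a fixed unit of length. In a unit disc graph, a path of length $r$ has at least $r$ edges, and a ball of radius $R$ contains $O(R^2/r)$ vertices that are pairwise $r$ apart, for $r>8$. The argument of~\cite{bgw} appears to carry over to low density graphs whose edges all have similar lengths. In general, however, a low density graph has no unit of length. A long stub may have very few edges, while a nearby region is arbitrarily fine. Our charging scheme is designed for this situation.

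Our algorithms use the almost shortest path technique of Dor, Halperin and Zwick~\cite{dhz}, see also Cohen and Zwick~\cite{cz}. Our oracle follows Har-Peled and Mendel~\cite{hm} in refining a rough distance estimate with a net-tree.

\section{Definitions}
\label{section:definitions}

Throughout, $G=(V,E)$ is a connected graph with $n\ge2$ vertices and positive edge lengths. We write $|e|$ for the length of an edge, and $d$ for the shortest path metric. If $G$ is drawn in the plane, its edges are straight and their lengths are Euclidean. Logarithms are in base two, and $0<\eps\le1/2$.

\begin{definition}[Low density~\cite{dhw} and lanky~\cite{lt} graphs]
A graph drawn in the plane is $\lambda$-low-density if every disc, of any radius $r$, meets at most $\lambda$ edges of length at least $r$. It is $\lambda$-lanky if, for every disc of radius $r$ centred at a vertex, at most $\lambda$ edges of length at least $r$ have exactly one endpoint in the disc.
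\end{definition}

Every $\lambda$-low-density graph is $\lambda$-lanky. We only use the following consequence, which does not mention the drawing.

\begin{definition}[Quadratic growth]
Let $\lambda\ge1$. A graph has $\lambda$-quadratic growth if, for every vertex $v$ and all $0<s\le R$, at most $\lambda(R/s)^2$ edges of length at least $s$ have an endpoint $u$ with $d(u,v)\le R$.
\end{definition}

\begin{lemma}
\label{lemma:growth}
Every $\lambda$-lanky graph has $49\lambda$-quadratic growth.
\end{lemma}

\begin{proof}
The vertices $u$ with $d(u,v)\le R$ lie in a disc of radius $R$. Choose a maximal subset of them with pairwise Euclidean distances at least $s/3$. By comparing areas, it has at most $(6R/s+1)^2\le49(R/s)^2$ points. The discs of radius $s/3$ around these points cover all the vertices $u$. An edge of length at least $s$ cannot have both endpoints in one such disc, so each disc contains an endpoint of at most $\lambda$ of these edges.
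\end{proof}

A graph with $\lambda$-quadratic growth has maximum degree at most $\lambda$, and hence $O(\lambda n)$ edges.

\begin{definition}[WSPD]
A pair $\{A,B\}$ of nonempty vertex sets is $(1/\eps)$-well-separated if $\max\{\diam A,\diam B\}\le\eps\, d(A,B)$, where diameters are measured in $d$. A $(1/\eps)$-WSPD is a collection of such pairs in which, for any two distinct vertices, exactly one pair has one of the vertices in $A$ and the other in $B$.
\end{definition}

\begin{definition}[Net-tree, after~\cite{hm}]
A net-tree consists of nested sets $N_i\subseteq N_{i-1}$ for $i\in\mathbb Z$, with $N_i=V$ for all small $i$, and a parent in $N_i$ for every point of $N_{i-1}$. A point of $N_i$ is its own parent. We require:
\begin{itemize}[noitemsep]
\item (Packing) Distinct points of $N_i$ are more than $2^i$ apart.
\item (Covering) Each point of $N_{i-1}$ is within distance $2^{i+1}$ of its parent in $N_i$.
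\end{itemize}
\end{definition}

A net-tree always exists: take $N_i$ to be a maximal subset of $N_{i-1}$ with the packing property. A \emph{node} is a pair $(p,i)$ with $p\in N_i$, and $i$ is its \emph{level}. We write $a_i(v)$ for the ancestor of the vertex $v$ in $N_i$. The \emph{cluster} of $(p,i)$ is $C_i(p)=\{v:a_i(v)=p\}$. Summing the covering bounds gives
\begin{equation}
\label{eq:radius}
d(v,a_i(v))\le4\cdot2^i.
\end{equation}
There are at most $2n-1$ distinct clusters, and we store only these, each with its range of levels. Two nodes are \emph{siblings} if they have the same level and the same parent. Fewer than $2n$ nodes have a sibling, since such nodes have distinct clusters.

\begin{definition}[Near pair]
Let $t\ge2$. Two distinct nodes $(p,i)$ and $(q,i)$ are $t$-neighbours, and form a $t$-near pair, if $d(p,q)\le t2^i$. The pair is fresh if at least one of its nodes has a sibling. A node is $t$-active if it has a $t$-neighbour.
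\end{definition}

For the algorithms, we work in the unit-cost floating-point word RAM of~\cite{hm}, and we ignore rounding errors, as in~\cite{gw}. Words have $\Omega(\log n)$ bits, and sizes are measured in words.

\section{Technical overview}

The size of a WSPD built from a net-tree is at most the number of fresh $O(1/\eps)$-near pairs. In Section~\ref{section:size}, we count these pairs over all levels at once.

We first divide a spanning tree into shortest paths, by repeatedly connecting the vertex that is farthest from the current tree. Every point on a path then has a height, which is its distance from the earlier paths. Each node on level $i$ receives a piece of length about $2^i$ on a nearby path, which is its stub. If the stub is much higher than $2^i/\eps$, we call the node old. Old stubs that are close together lie on a single path, so they account for few pairs. All other stubs have height between about $2^i$ and $2^i/\eps$. A short edge can lie in this range for only $O(\log(1/\eps))$ levels.

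The crucial point is that, when neither node is old, we may charge the pair to \emph{either} stub. We choose the stub whose median edge length is smaller. By quadratic growth, each of its edges then pays $O(\lambda\eps^{-2})$ per level, whatever the edge lengths are. Combs show that this analysis is tight.

\begin{theorem}[Theorems~\ref{theorem:upper} and~\ref{theorem:lower} combined]
For all $\lambda$ above an absolute constant, the worst-case size of a smallest $(1/\eps)$-WSPD of an $n$-vertex $\lambda$-low-density graph is $\Theta(F(n,\lambda,\eps))$.
\end{theorem}

In Section~\ref{section:construction}, we estimate the distances of near pairs from the bottom level upwards. The estimates at one scale form a graph on the net points, in which we compute the estimates for a larger scale. This graph may be locally dense, so we search it with a local version of the algorithm of~\cite{dhz}. The running time is bounded by our count of near pairs.

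In Section~\ref{section:oracle}, we show how to find the scale of $d(u,v)$ in constant time. We start from an $O(\log n)$-approximation and descend the net-tree in $O(1)$ long jumps. The jumps use a table with a superlinear number of entries. However, each entry needs only $O(\log\log n)$ bits, so the table fits in $O(n\lambda)$ words.

\section{WSPD of optimal size}
\label{section:size}

Fix a graph $G$ with $\lambda$-quadratic growth, and any net-tree of $G$.

\subsection{Reduction to near pairs}

The two lemmas in this subsection are standard in spirit~\cite{hm,hrr}, and hold in any metric.

\begin{lemma}
\label{lemma:active}
For any integer $f\ge1$, at most $2n\lceil\lceil\log 2t\rceil/f\rceil$ nodes are $t$-active and have a level divisible by $f$. In particular, there are $O(n\log t)$ $t$-active nodes in total.
\end{lemma}

\begin{proof}
Let $k=\lceil\log2t\rceil$, and call $(p,i)$ short-lived if $p\notin N_{i+k}$. The short-lived nodes of one vertex occupy at most $k$ consecutive levels. So at most $n\lceil k/f\rceil$ short-lived nodes have a level divisible by $f$. Distinct points of $N_{i+k}$ are more than $2t2^i$ apart. Hence an active node that is not short-lived has a short-lived $t$-neighbour, and no two such nodes share a $t$-neighbour.
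\end{proof}

Let $\delta$ be any symmetric function with $d\le\delta\le2d$. For the size bound we may take $\delta=d$. We say that $p,q\in N_i$ are \emph{separated on level $i$} if $\delta(p,q)\ge32\cdot2^i/\eps$. For distinct vertices $u,v$, let $i(u,v)$ be the highest level $i$ on which $a_i(u)$ and $a_i(v)$ are separated. Let $\mathcal P$ be the set of all pairs $\{C_i(a_i(u)),C_i(a_i(v))\}$ with $i=i(u,v)$. We call $i$ the level of the pair.

\begin{lemma}
\label{lemma:reduction}
The set $\mathcal P$ is a $(1/\eps)$-WSPD, and $|\mathcal P|$ is at most the number of fresh $(72/\eps)$-near pairs. Moreover, if $i=i(u,v)$, then $8\cdot2^i/\eps\le d(u,v)\le80\cdot2^i/\eps$.
\end{lemma}

\begin{proof}
Let $i=i(u,v)$, $p=a_i(u)$ and $q=a_i(v)$. Any $u'\in C_i(p)$ and $v'\in C_i(q)$ have the same ancestors as $u$ and $v$ on all levels from $i$ upwards. So they define the same pair, and $\mathcal P$ covers any two vertices exactly once. By~\eqref{eq:radius}, both clusters have diameter at most $8\cdot2^i$, and the distance between them is at least $(16/\eps-8)2^i\ge8\cdot2^i/\eps$. So they are well-separated.

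The parents of $p$ and $q$ are not separated on level $i+1$. By the covering property,
\begin{equation}
\label{eq:near}
d(p,q)\le32\cdot2^{i+1}/\eps+2\cdot2^{i+2}\le72\cdot2^i/\eps.
\end{equation}
With~\eqref{eq:radius}, this gives the upper bound on $d(u,v)$.

Let $j\ge i$ be the lowest level on which the ancestor of $p$ or of $q$ has a sibling. A node without a sibling has the same point and the same cluster as its parent. So $(p,j)$ and $(q,j)$ are nodes with clusters $C_i(p)$ and $C_i(q)$. By~\eqref{eq:near}, they form a fresh $(72/\eps)$-near pair, and this near pair determines the pair of $\mathcal P$.
\end{proof}

\subsection{Branches and stubs}

We regard each edge as an interval of its own length, and extend $d$ to the points of these intervals. Crossings in a drawing do not create connections.

We use a path version of the farthest-first traversal~\cite{gonzalez}. Let $U_0$ consist of one vertex. While $U_{k-1}\ne V$, choose a vertex farthest from $U_{k-1}$, let $P_k$ be a shortest path from it to $U_{k-1}$, and add the vertices of $P_k$ to $U_{k-1}$ to obtain $U_k$. We call the paths $P_k$ \emph{branches}. Their lengths are non-increasing. Only the last vertex of $P_k$ lies in $U_{k-1}$, so the branches partition the $n-1$ edges of a spanning tree. The \emph{height} $h(x)$ of a point $x$ on $P_k$ is its distance along $P_k$ to this last vertex.

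\begin{lemma}
\label{lemma:branches}
The branches have the following properties.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item If $x,y\in P_k$, then $d(x,y)=|h(x)-h(y)|$.
\item If $x\in P_k$ and $y\in P_j$ with $j<k$, then $d(x,y)\ge h(x)$.
\item If $0<\ell\le\diam(V)/2$, then every vertex is at distance less than $\ell$ from a branch of length at least $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $P_k$ is a shortest path. For (b), every path from $x$ to $y$ contains a vertex of $U_{k-1}$, and $d(x,U_{k-1})=h(x)$. For (c), note that $P_1$ has length at least $\diam(V)/2$. Let $P_k$ be the last branch of length at least $\ell$. Then $P_1,\dots,P_k$ cover $U_k$, and every vertex is at distance less than $\ell$ from $U_k$.
\end{proof}

Next, we assign stubs to the nodes of a level $i$ with $|N_i|\ge2$. Let $r=2^{i-3}$, so that $\diam(V)>8r$. For $p\in N_i$, Lemma~\ref{lemma:branches}c gives a point $x$ with $d(p,x)<2r$ on a branch of length at least $2r$. Let $h^*=\max\{h(x),2r\}$. The \emph{stub} $\sigma(p)$ is the part of this branch with heights in $[h^*-r,h^*]$.

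The stub has length $r$, and all its points have height at least $r$. They are within distance $2r$ of $x$, and so at distance less than $4r=2^{i-1}$ from $p$. By the packing property, the stubs on one level are disjoint.

The \emph{grain} $s(p)$ is a median of the edge lengths along the stub. That is, at least half of the length of $\sigma(p)$ lies on edges with $|e|\ge s(p)$, and at least half lies on edges with $|e|\le s(p)$. Here $|e|$ is the full length of $e$, even if $e$ extends beyond the stub.

We also need a length bound, of the kind used in~\cite{dhw,gw}.

\begin{lemma}
\label{lemma:length}
Let $p$ be a vertex and let $0<s\le R$. The points that lie on branch edges of length at least $s$, and are within distance $R$ of $p$, have total length at most $4\min\{\lambda R^2/s,\ R\sqrt{\lambda n}\}$.
\end{lemma}

\begin{proof}
An edge $e$ that contains such a point has an endpoint within distance $R$ of $p$, and it contributes at most $2\min\{|e|,R\}$. For $z\le R$, the number of these edges with $|e|\ge z$ is at most $\min\{n,\lambda R^2/\max\{z,s\}^2\}$. So the total length is at most
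\[
2\int_0^R\min\Bigl\{n,\frac{\lambda R^2}{\max\{z,s\}^2}\Bigr\}\,dz.
\]
Splitting the integral at $z=s$ gives the first bound. Splitting it at $z=R\sqrt{\lambda/n}$ gives the second.
\end{proof}

\subsection{Counting near pairs}

We now prove the main lemma of the paper.

\begin{lemma}
\label{lemma:count}
Let $t\ge2$. Over all levels, there are $O(n\lambda t^2\log t)$ $t$-near pairs. The number of fresh $t$-near pairs is $O\bigl(n\lambda t^2\log(2+\min\{t,n/(\lambda t^2)\})\bigr)$.
\end{lemma}

\begin{proof}
Let $\tau=8(t+1)$. On level $i$, write $r=2^{i-3}$ and $R=\tau r=(t+1)2^i$. The stubs of all $t$-neighbours of $p$ lie within distance $R$ of $p$. Call a node \emph{old} if its stub contains a point of height greater than $2R$, and \emph{young} otherwise. Call it \emph{coarse} if $s(p)>r/2$, and \emph{fine} otherwise.

Let $0<s\le R$. A neighbour of $p$ with grain at least $s$ has a length of at least $r/2$ of its stub on edges of length at least $s$. The stubs are disjoint, so Lemma~\ref{lemma:length} gives
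\begin{equation}
\label{eq:degree}
\#\{q:\ q\text{ is a $t$-neighbour of }p,\ s(q)\ge s\}\le8\min\bigl\{\lambda\tau^2r/s,\ \tau\sqrt{\lambda n}\bigr\}.
\end{equation}
Every near pair falls into at least one of three cases.

\textbf{One node is old.} Consider the old neighbours of a node $p$. Any two points on their stubs are within distance $2R$ of each other. If two of these stubs were on different branches, then Lemma~\ref{lemma:branches}b, applied to the highest point of the stub on the later branch, would give a distance greater than $2R$. So all these stubs are on one branch. By Lemma~\ref{lemma:branches}a, they lie in a part of it of length at most $2R$. Hence $p$ has at most $2R/r=2\tau$ old neighbours. By Lemma~\ref{lemma:active}, this case has $O(nt\log t)=O(nt^2)$ pairs.

\textbf{Both nodes are coarse.} By~\eqref{eq:degree} with $s=r/2$, every node has at most $16\lambda\tau^2$ coarse neighbours. By Lemma~\ref{lemma:active}, this case has $O(n\lambda t^2\log t)$ pairs. Since fewer than $2n$ nodes have a sibling, only $O(n\lambda t^2)$ of them are fresh.

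\textbf{Both nodes are young, and one is fine.} Charge the pair to the node $p$ with the smaller grain, breaking ties arbitrarily. Then $p$ is young and fine, and its total charge is bounded by~\eqref{eq:degree} with $s=s(p)$. Spread this charge uniformly over the part of $\sigma(p)$ that lies on edges of length at most $s(p)$. This part has length at least $r/2$. So an edge $e$ with $|e|\le s(p)$ receives from $p$ at most
\[
\frac{2\,|e\cap\sigma(p)|}{r}\cdot8\min\bigl\{\lambda\tau^2r/|e|,\ \tau\sqrt{\lambda n}\bigr\}.
\]
The stubs on a level are disjoint, so on level $i$ the edge $e$ receives in total at most
\begin{equation}
\label{eq:charge}
16\lambda\tau^2\min\{1,\ K|e|/r\},\qquad\text{where }K=\sqrt{n/\lambda}\,/\,\tau.
\end{equation}

If $e$ receives any charge on level $i$, then $|e|\le r/2$, and $e$ contains a point with height in $[r,2\tau r]$. So the height of the lower endpoint of $e$ is in $[r/2,2\tau r]$. This height does not depend on $i$. Therefore $e$ is charged on only $O(\log t)$ levels. Also, the sum of $\min\{1,K|e|/r\}$ over all powers of two $r\ge2|e|$ is $O(\log(2+K))$. By~\eqref{eq:charge}, the total charge of $e$ is $O(\lambda t^2\log(2+\min\{t,K\}))$. There are $n-1$ branch edges, and $K^2\le n/(\lambda t^2)$. Adding the three cases proves both bounds.
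\end{proof}

\begin{theorem}
\label{theorem:upper}
Let $G$ be a connected graph on $n$ vertices that is $\lambda$-low-density, is $\lambda$-lanky, or has $\lambda$-quadratic growth. Then $G$ has a $(1/\eps)$-WSPD with $O(F(n,\lambda,\eps))=O(n\lambda\eps^{-2}\log(1/\eps))$ pairs.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lemma:growth}, \ref{lemma:reduction} and~\ref{lemma:count}, with $t=72/\eps$. No WSPD has more than $n^2$ pairs.
\end{proof}

\subsection{Lower bound}

We adapt the construction of~\cite{bgw} so that it captures the dependence on $\lambda$ and covers all values of $n$. The bound holds even if two vertices may be covered by several pairs.

\begin{theorem}
\label{theorem:lower}
There is a constant $\lambda_0$ such that, for all $\lambda\ge\lambda_0$, $n\ge2$ and $0<\eps\le1/2$, there is a connected $\lambda$-low-density graph on $n$ vertices for which every $(1/\eps)$-WSPD has $\Omega(F(n,\lambda,\eps))$ pairs. The graph has no crossings.
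\end{theorem}

\begin{proof}
First, we describe the graph. Let $\mu$ be a positive integer, and let $w\le k$ be powers of two. The \emph{backbone} consists of the horizontal and vertical lines in $[0,k]^2$ at multiples of $w$, divided into unit edges. A \emph{root} is a lattice point $(x,y)\in[0,k)^2$ with $y$ divisible by $w$. To each root we attach $\mu$ \emph{teeth}. A tooth is a straight path with $w$ edges of length $1/2$. We give the teeth distinct, almost vertical directions, so that apart from the root they lie in the open rectangle $(x,x+1)\times(y,y+w)$. The graph has at most $(k+1)^2+\mu k^2\le5\mu k^2$ vertices. To reach exactly $n$ vertices, we attach a path of unit edges going left from the origin.

No edge is longer than $1$, and a disc of radius at most $1$ meets $O(\mu)$ edges. So the graph is $c\mu$-low-density for an absolute constant $c$. Let $\lambda_0=2c$. We may assume that $n\ge160$, since otherwise a path proves the bound. Let $\mu=\min\{\lfloor\lambda/c\rfloor,\lfloor n/80\rfloor\}\ge2$, and let $k$ be the largest power of two with $5\mu k^2\le n$. Then $k\ge4$ and $\mu k^2>n/20$.

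Second, suppose that $\eps\ge1/32$, and take $w=1$. The tips of two teeth are at least $1$ apart, with equality if they have the same root. A well-separated pair that covers two tips with the same root therefore contains no other tip. So we need $k^2\binom\mu2=\Omega(n\min\{\lambda,n\})=\Omega(F)$ pairs.

Third, suppose that $\eps<1/32$. Let $w$ be the largest power of two with $w\le k$ and $w<1/(8\eps)$. Then $w\ge4$. Let $j$ be a power of two with $1\le j\le\min\{w,k/w\}$. Let $M_j$ be the set of tooth vertices whose number of edges from the root is a positive multiple of $j$. Distinct vertices of $M_j$ are at least $j/2$ apart.

Divide $[0,k)^2$ into half-open square blocks of side $D=jw$. A \emph{$j$-test} consists of two vertices of $M_j$, one rooted in the leftmost quarter of a block and the other in the rightmost quarter of the same block. Their distance is at least $D/2$. It is at most $3D+w\le4D$, using the left side of the block. The number of $j$-tests is
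\[
(k/D)^2\cdot\bigl(\mu D^2/(4j)\bigr)^2=(\mu kw)^2/16.
\]
If a well-separated pair covers a $j$-test, then both of its sets have diameter at most $4\eps D<j/2$, so it covers no other $j$-test. The distances covered by one pair differ by a factor of at most $1+2\eps\le2$, so it covers tests for at most five values of $j$. Hence every WSPD has at least
\[
(\mu kw)^2\bigl(1+\log\min\{w,k/w\}\bigr)/80
\]
pairs. If $w=k$, this is $\Omega(n^2)$. Otherwise, $w=\Theta(1/\eps)$ and $k\ge8$. The latter forces $\mu\le n/320$, so $\mu=\lfloor\lambda/c\rfloor$. Then $(\mu kw)^2=\Theta(n\lambda\eps^{-2})$ and $(k/w)^2=\Theta(n\eps^2/\lambda)$, and the bound is again $\Omega(F)$.
\end{proof}

\section{Constructing the WSPD}
\label{section:construction}

To construct $\mathcal P$, we need a net-tree and a way to evaluate $\delta$. We compute both in a single pass over the levels. The algorithm uses neither the drawing nor the value of $\lambda$. In this section, let $J=\lfloor\log n\rfloor$ and $\beta=4(J+1)$.

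\subsection{Local shortest paths}

The following lemma is a local form of the algorithm of Dor, Halperin and Zwick~\cite{dhz}.

\begin{lemma}
\label{lemma:local}
Let $H$ be a graph with at most $n$ vertices and positive edge weights. Each edge is labelled short or long. The short edges have weight at most $W$, and no two of them are parallel. Let $R\ge W$. For a vertex $x$, let $Z(x)$ be the number of vertices within distance $R+(\beta+3)W$ of $x$ in $H$, plus the number of long edges incident to these vertices.

In $O(\log^2n\cdot\sum_xZ(x))$ time, one can list pairs of vertices with distance estimates, so that no estimate is below the distance in $H$, and every pair with $d_H(p,q)\le R$ has an estimate of at most $d_H(p,q)+\beta W$.
\end{lemma}

\begin{proof}
Let $\Gamma(x)$ consist of $x$ and its neighbours along short edges. The \emph{class} of $x$ is $\lfloor\log|\Gamma(x)|\rfloor\in\{0,\dots,J\}$. In each class, greedily choose a maximal set of \emph{centres} whose sets $\Gamma(\cdot)$ are pairwise disjoint. Each vertex $x$ then has a centre $c(x)$ in its own class with $d_H(x,c(x))\le2W$.

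Process the centres in order of decreasing class. From a centre $u$ of class $j$, run Dijkstra's algorithm up to distance $R^*=R+\beta W$, and let $\est(u,\cdot)$ be the distances found. The search uses:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item all long edges, and all short edges that have an endpoint of class at most $j$;
\item an arc of weight $2W$ from $c(x)$ to $x$, for every $x$;
\item an arc of weight $\est(u',u)$ from $u$ to each centre $u'$ of higher class whose search reached $u$.
\end{enumerate}
No weight is below the corresponding distance in $H$, so $\est\ge d_H$.

We claim that $\est(u,v)\le d_H(u,v)+4(J-j)W$ whenever the right-hand side is at most $R^*$. We use downward induction on $j$. Take a shortest path from $u$ to $v$. If it has no vertex of class above $j$, then the search can follow it. Otherwise, let $x$ be its last such vertex. By induction,
\[
\est(c(x),u)\le d_H(u,x)+2W+4(J-j-1)W.
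\]
The search can go from $u$ to $c(x)$ by (iii), then to $x$ by (ii), and then along the path to $v$ by (i). This proves the claim. For every $p$, and every $q$ reached from $c(p)$, we list the estimate $2W+\est(c(p),q)$. If $d_H(p,q)\le R$, then by the claim $q$ is reached, and the estimate is at most $d_H(p,q)+\beta W$.

For the running time, sort the adjacency lists by class, so that a search scans only the edges it may use. Each short edge scanned from $u$ has an endpoint within distance $R^*+W$ of $u$ that has fewer than $2^{j+1}$ short edges. Each arc of type (ii) or (iii) that is scanned ends within distance $R^*+2W$ of $u$. So the search scans $O(2^jZ(x))$ edges and arcs, for any $x\in\Gamma(u)$. Since $|\Gamma(u)|\ge2^j$, this is $O(\sum_{x\in\Gamma(u)}Z(x))$. The sets $\Gamma(u)$ within a class are disjoint, there are $J+1$ classes, and a heap operation takes $O(\log n)$ time.
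\end{proof}

\subsection{Distance tables and the net-tree}

\begin{lemma}
\label{lemma:tables}
Let $G$ have $\lambda$-quadratic growth, and let $0<\eta\le1/4$. In $n\lambda\eta^{-4}\log^{O(1)}(n/\eta)$ deterministic time, one can construct a net-tree, and a data structure that evaluates a symmetric function $\delta$ with $d\le\delta\le(1+4\eta)d$ in $O(\log^2(n/\eta))$ time.
\end{lemma}

\begin{proof}
Let $b=2^g$ be the smallest power of two with $b\ge12\beta^2/\eta$, and let $\gamma=6\beta/b$. The \emph{$i$-proxy} of a vertex $v$ is $a_{i-2g}(v)$. For a simple path $\pi$ in $G$, let $|\pi|$ be its length, and define
\[
\|\pi\|_j=\sum_{e\in\pi}\min\{|e|,2^j\},\qquad
\err_i(\pi)=\gamma2^i+4\gamma\sum_{k\ge1}\|\pi\|_{i-kg}.
\]
The truncated lengths $\|\pi\|_j$ will keep the error independent of the number of levels. Indeed, if $|\pi|\le2^i$, then $\|\pi\|_j\le\min\{2^i,n2^j\}$, and so
\begin{equation}
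\label{eq:error}
\err_i(\pi)\le\gamma2^i\bigl(1+4(J+2)\bigr)\le2\beta\gamma2^i\le\eta2^i.
\end{equation}
For each level $i$, we compute a table $T_i$. It stores some pairs of distinct points of $N_{i-2g}$, each with a value, and it satisfies two invariants.
\begin{enumerate}[noitemsep,label=(T\arabic*)]
\item Every stored pair has $d(p,q)\le T_i(p,q)\le2^{i+1}$.
\item For every simple path $\pi$ with $|\pi|\le2^i$, the $i$-proxies of its endpoints are equal, or they are stored with a value of at most $|\pi|+\err_i(\pi)$.
\end{enumerate}
While $2^i$ is less than the shortest edge length, we take $N_i=V$ and $T_i=\emptyset$.

\textbf{Computing $T_i$.} Let $W=2^{i-g}$. We build a graph $H_i$ on $N_{i-2g}$. Each pair $\{p,q\}$ in $T_{i-g}$ gives a short edge of weight $T_{i-g}(p,q)+\gamma W$ between the $i$-proxies of $p$ and $q$. Each edge $e$ of $G$ with $W<|e|\le2^i$ gives a long edge of weight $|e|+\gamma W$ between the $i$-proxies of its endpoints. We delete loops and isolated vertices, and keep only the lightest of any parallel short edges.

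By~\eqref{eq:radius}, replacing two vertices by their $i$-proxies changes their distance by at most $8W/b\le\gamma W$. So distances in $H_i$ are at least those in $G$. Short edges have weight at most $3W$. Apply Lemma~\ref{lemma:local} with $3W$ in place of $W$, and with $R=2^{i+1}$. Store each pair whose smallest estimate is at most $2^{i+1}$, with this estimate as its value. Then (T1) holds.

To prove (T2), cut $\pi$ greedily into $\nu$ pieces. Each piece is the longest remaining prefix of length at most $W$, or a single edge if the next edge is longer than $W$. Any two consecutive pieces contribute at least $W$ to $\|\pi\|_{i-g}$, so $\nu W\le W+2\|\pi\|_{i-g}$. By (T2) for $T_{i-g}$, or by the definition of the long edges, the $i$-proxies of the endpoints of a piece $\pi'$ are within distance $|\pi'|+\err_{i-g}(\pi')+\gamma W$ in $H_i$, or are equal. Truncated lengths add up over the pieces. So the $i$-proxies of the endpoints of $\pi$, if distinct, have a distance in $H_i$ of at most
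\[
|\pi|+2\gamma\nu W+4\gamma\sum_{k\ge2}\|\pi\|_{i-kg}\ \le\ |\pi|+2\gamma W+4\gamma\sum_{k\ge1}\|\pi\|_{i-kg}.
\]
Lemma~\ref{lemma:local} adds at most $3\beta W$, and $2\gamma W+3\beta W\le\gamma bW=\gamma2^i$. The sum is therefore at most $|\pi|+\err_i(\pi)$, which is at most $2^{i+1}$ by~\eqref{eq:error}. So the pair is stored, and (T2) holds.

\textbf{Computing $N_i$.} Consider the graph on $N_{i-1}$ whose edges are the pairs stored in $T_i$. Let $N_i$ be a maximal independent set in this graph, and give every other point a neighbour in $N_i$ as its parent. The points of $N_{i-1}$ are their own $i$-proxies. So (T2) gives the packing property, and (T1) gives the covering property.

\textbf{Running time.} We skip a level if $T_{i-g}$ is empty and no edge length lies in $(2^{i-g},2^i]$, since then $T_i=\emptyset$ and $N_i=N_{i-1}$. The remaining levels are kept in a priority queue. Each edge of $G$ is considered on $g$ levels. We merge clusters using union by size and record the level of each merge, so that any ancestor $a_j(v)$ can be found in $O(\log n)$ time.

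In $H_i$, the radius in the definition of $Z(x)$ is at most $4\cdot2^i$. So the vertices counted by $Z(x)$, other than $x$, are $4b^2$-neighbours of $x$ on level $i-2g$. Every vertex of $H_i$ has such a neighbour. The long edges counted by $Z(x)$ come from edges of length more than $W$ with an endpoint within distance $5\cdot2^i$ of $x$. There are at most $25\lambda b^2$ of these. By Lemmas~\ref{lemma:active} and~\ref{lemma:count}, the sum of $Z(x)$ over all vertices of all the graphs $H_i$ is $O(n\lambda b^4\log b)$. This also bounds the total size of the tables. Since $b=O(\eta^{-1}\log^2n)$, the stated time follows.

\textbf{Queries.} Let $u\ne v$ and $i^*=\lceil\log d(u,v)\rceil$. If the $i$-proxies of $u$ and $v$ are stored in $T_i$, we call their value plus $8\cdot2^{i-2g}$ a candidate. Every candidate is at least $d(u,v)$. The $i^*$-proxies are distinct by~\eqref{eq:radius}. So by (T2) and~\eqref{eq:error}, level $i^*$ gives a candidate of at most $d(u,v)+2\eta2^{i^*}\le(1+4\eta)d(u,v)$.

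Call a level $i$ good if the $i$-proxies are equal or stored. Every level $i\ge i^*$ is good by (T2). A good level has $d(u,v)<4\cdot2^i$ by (T1), so $i\ge i^*-2$. A binary search among the levels with nonempty tables finds a good level $i$ that is first in this list or follows a level that is not good. Then $i^*-2\le i\le i^*$. We return the smallest candidate from the levels $i$, $i+1$ and $i+2$. With the tables stored in search trees, this takes $O(\log^2(n/\eta))$ time.
\end{proof}

\subsection{Putting it together}

\begin{theorem}
\label{theorem:construction}
The WSPD of Theorem~\ref{theorem:upper} can be constructed in $\tilde O(n\lambda\eps^{-2})$ deterministic time. Each of its sets is represented by a node of the net-tree.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma:tables} with $\eta=1/4$. We construct $\mathcal P$ by a recursion that starts by visiting every pair of siblings. To visit $(p,i)$ and $(q,i)$, let $j<i$ be the highest level on which $C_i(p)$ or $C_i(q)$ is divided into several clusters. If there is no such level, or if $p$ and $q$ are separated on level $j+1$, we output $\{C_i(p),C_i(q)\}$ with level $\min\{i,\lfloor\log(\eps\,\delta(p,q)/32)\rfloor\}$. Otherwise, we visit all pairs consisting of a child of $(p,j+1)$ and a child of $(q,j+1)$.

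For any two vertices, the recursion stops at the highest level on which their ancestors are separated, so the output is $\mathcal P$. The parents of a visited pair are not separated. So by the calculation in~\eqref{eq:near}, the visited pair is $(72/\eps)$-near. No pair is visited twice, and each visit evaluates $\delta$ once. Lemma~\ref{lemma:count} bounds the number of visits.
\end{proof}

\section{Membership and distance oracle}
\label{section:oracle}

A membership oracle receives two vertices and returns the pair of $\mathcal P$ that covers them. By Lemma~\ref{lemma:reduction}, a constant approximation of $d(u,v)$ leaves only $O(1)$ possible levels for this pair. The main task is to find such an approximation in constant time and linear space. We use static dictionaries~\cite{fks} and the following three results.

\begin{fact}[Mendel and Naor~\cite{mn}; Mendel and Schwob~\cite{ms}]
\label{fact:rough}
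A connected graph with $n$ vertices and $m$ edges of positive length can be preprocessed in $O(m\log^3n)$ expected time into $O(n)$ words, so that a value between $d(u,v)$ and $\kappa\, d(u,v)$ can be returned in $O(1)$ time, where $\kappa=O(\log n)$.
\end{fact}

\begin{fact}[Hagerup and Tholey~\cite{ht}]
\label{fact:hash}
For a set $S$ of $M$ keys from $\{0,\dots,U-1\}$, one can construct in $O(M+\log\log U)$ expected time a bijection from $S$ to $\{0,\dots,M-1\}$ that occupies $O(M+\log\log U)$ bits and can be evaluated in $O(1)$ time.
\end{fact}

\begin{fact}[Gudmundsson and Wong~{\cite[Section~6.1]{gw}}, using~\cite{gln}]
\label{fact:ancestor}
Consider a rooted tree with $M$ nodes and weights in $\{1,\dots,M\}$ that strictly increase from parent to child. In $O(M)$ space and expected time, one can build a structure that, given a node and a weight, returns in $O(1)$ time the ancestor with exactly that weight, or reports that there is none.
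\end{fact}

Let $X$ be a set of net-tree nodes. We apply Fact~\ref{fact:ancestor} to the tree formed by $X$, an extra root, and the vertices as leaves, using a dictionary to replace levels by their ranks. This gives an \emph{ancestor structure for $X$}, which has size $O(n+|X|)$ and near-linear construction time. Given $v$ and $i$, it returns the node $(a_i(v),i)$ in $O(1)$ time, or reports that this node is not in $X$.

\subsection{Membership oracle}

\begin{lemma}
\label{lemma:scale}
In $\tilde O(n\lambda)$ expected time, one can build a structure of $O(n\lambda)$ words that returns a value between $d(u,v)/2$ and $6d(u,v)$ in $O(1)$ time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:tables} with $\eta=1/4$, and build the structure of Fact~\ref{fact:rough}. Let $f=\max\{1,\lfloor\frac13\log\log n\rfloor\}$ and $t=48\cdot2^f$. A \emph{key} is a pair of distinct nodes $(p,i)$, $(q,i)$, with $i$ divisible by $f$, that is stored in $T_{i+2g}$ and has $\delta(p,q)\le2t2^i$. Every key is $2t$-near. Since $t\le b^2$, every $t$-near pair on a level divisible by $f$ is a key.

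By Lemma~\ref{lemma:active}, only $O(n)$ nodes appear in keys. We number these nodes and build an ancestor structure for them. For each key, we store the integer $z=\lceil\delta(p,q)/2^i\rceil\le2t$ in a packed array, indexed by the bijection of Fact~\ref{fact:hash}. The keys themselves are not stored, and the tables are discarded. By Lemma~\ref{lemma:count}, the array and the bijection occupy
\[
O(n\lambda t^2\log^2t)=O(n\lambda\log n)
\]
bits, which is $O(n\lambda)$ words.

To answer a query with $u\ne v$, obtain an estimate $D$ from Fact~\ref{fact:rough}. Let $i$ be the smallest multiple of $f$ with $2^i\ge D$. We maintain the invariant $d(u,v)\le40\cdot2^{i+f}$. In each round, let $p=a_i(u)$ and $q=a_i(v)$. By~\eqref{eq:radius}, $d(p,q)\le t2^i$, so either $p=q$ or the two nodes form a key. Thus, if the ancestor structure fails to return two distinct nodes, then $p=q$, and we set $z=0$. Otherwise, we read $z$ from the array.

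If $z>32$, then $d(p,q)>16\cdot2^i$. By~\eqref{eq:radius}, $d(u,v)$ lies between $d(p,q)/2$ and $3d(p,q)/2$. Since $d(p,q)\le z2^i\le3d(p,q)$, we may return $z2^i$. If $z\le32$, then $d(u,v)\le40\cdot2^i$. We decrease $i$ by $f$, which preserves the invariant, and start a new round.

Initially, $2^i<2^f\kappa\,d(u,v)$, and we only continue while $2^i\ge d(u,v)/40$. So there are $O(1+(\log\kappa)/f)=O(1)$ rounds.
\end{proof}

\begin{theorem}
\label{theorem:membership}
The WSPD of Theorem~\ref{theorem:construction} has a membership oracle with $O(n\lambda\eps^{-2}\log(1/\eps))$ size, $O(1)$ query time, and $\tilde O(n\lambda\eps^{-2})$ expected construction time.
\end{theorem}

\begin{proof}
Represent each pair of $\mathcal P$ by its two nodes on the level of the pair. Build an ancestor structure for these nodes, and store the pairs in a dictionary. Given $u$ and $v$, Lemmas~\ref{lemma:scale} and~\ref{lemma:reduction} give $O(1)$ possible values of $i(u,v)$. For each of them, find the ancestors of $u$ and $v$ and look them up in the dictionary. Exactly one lookup succeeds.
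\end{proof}

\subsection{Distance oracle}

As in~\cite{gz,gw}, we obtain a distance oracle by storing one distance for each pair.

\begin{theorem}
\label{theorem:oracle}
Let $G$ be as in Theorem~\ref{theorem:upper}. There is a data structure of size $O(n\lambda\eps^{-2}\log(1/\eps))$ that returns a value between $d(u,v)$ and $(1+\eps)d(u,v)$ in $O(1)$ time. It can be built in $\tilde O(n\lambda\eps^{-4})$ expected time. Moreover, the diameter and the radius of $G$ can be $(1+\eps)$-approximated in $\tilde O(n\lambda\eps^{-4})$ deterministic time.
\end{theorem}

\begin{proof}
Construct a $(10/\eps)$-WSPD and its membership oracle. Apply Lemma~\ref{lemma:tables} again with $\eta=\eps/20$, to obtain a function $\delta'$ with $d\le\delta'\le(1+\eps/5)d$. With each pair $\{C_i(p),C_i(q)\}$, store the value $(1+\eps/5)\,\delta'(p,q)$, and then discard the tables. If the pair covers $u$ and $v$, then $d(u,v)$ and $d(p,q)$ differ by a factor of at most $1+\eps/5$. So the stored value lies between $d(u,v)$ and $(1+\eps/5)^3d(u,v)\le(1+\eps)d(u,v)$.

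For the last claim, we do not need the membership oracle. Record the value of each pair at both of its clusters, and propagate the maximum values down the net-tree. Each vertex receives a $(1+\eps)$-approximation of its eccentricity. The largest and the smallest of these approximate the diameter and the radius.
\end{proof}

\section{Conclusion}

We showed that low density graphs have a WSPD of linear size, and we determined its worst-case size in terms of $n$, $\lambda$ and $\eps$. We also gave an approximate distance oracle with linear size, constant query time and near-linear preprocessing time. The upper bounds use only the quadratic growth of the graph metric.

Several algorithmic questions remain. Our construction time has a large polylogarithmic factor. Can it be reduced to $O(n\log n)$ for fixed $\lambda$ and $\eps$, as it can for unit disc graphs~\cite{bgw}? Our WSPD construction is deterministic, but the oracle uses randomisation in Facts~\ref{fact:rough}--\ref{fact:ancestor} and in its dictionaries. Can this be avoided? Finally, Theorem~\ref{theorem:lower} applies only to WSPDs, and the optimal dependence on $\lambda$ and $\eps$ for a distance oracle is still unknown.

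\end{document}
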